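\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Classification of rational similarity solutions of the
derivative nonlinear Schr\"odinger hierarchy and of its
Lie algebraic generalization}
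\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The similarity reduction of Kakei and Kikuchi is considered for an
arbitrary simple Lie algebra and an arbitrary order $l$.
We prove that if $l$ exceeds the Coxeter number $h$, then every
solution that is rational in the single variable $x$ has trivial
Stokes matrices. We classify these solutions by means of the affine
flag variety. The bound on $l$ is sharp for every Lie algebra,
although for $3\le l\le h$ the conclusion still holds when the
direction of the $x$-flow is generic.
In the $A_1^{(1)}$ case we obtain the complete list of rational
solutions for all higher order analogues of the fourth Painlev\'e
equation in this family.
\end{abstract}

\tableofcontents

\section{Introduction}
Painlev\'e equations arise from soliton equations by similarity
reduction, and many of their special solutions come from
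representations of affine Lie algebras. Kakei and Kikuchi \cite{KK}
developed this picture for the derivative nonlinear Schr\"odinger
($\pa$NLS) equation
\begin{equation}
\left\{\begin{aligned}
 q_{t_2} &= \tfrac12 q''-2q^2r'-4q^3r^2,\\
 r_{t_2} &= -\tfrac12 r''-2r^2q'+4r^3q^2,
\end{aligned}\right.
\end{equation}
where $'=\pa/\pa x$. They obtained its hierarchy by combining the
homogeneous Heisenberg subalgebra of $\widehat{\fsl}_2$ with the
principal Gauss decomposition. If the times $t_2,\dots,t_l$ are frozen
and the higher ones vanish, their similarity condition becomes a
system of ordinary differential equations,
\begin{equation}\label{ODE}
\left\{\begin{aligned}
 xq'+\sum_{n=2}^l nt_n\,q_{t_n}+(2\alpha+1)q&=0,\\
 xr'+\sum_{n=2}^l nt_n\,r_{t_n}-2\alpha r&=0.
\end{aligned}\right.
\end{equation}
Here $q_{t_n},r_{t_n}$ stand for the differential polynomials that
define the flows. The system has a first integral $\beta$.
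It is shown in \cite{KK} that for $l=2$ the function $2qr$ solves the
fourth Painlev\'e equation ($\mathrm{P_{IV}}$) with both parameters
free, and rational solutions are constructed there from rectangular
Schur polynomials (see also \cite{KK2}). For $l\ge3$, the linear
problem of \eqref{ODE} is that of the fourth Painlev\'e hierarchy
\cite{AM,GJP}. Similarity reductions for other Lie algebras are
studied in \cite{FS,LWZ}.

We ask whether there are other rational solutions. For
$\mathrm{P_{IV}}$ the answer is classical \cite{GLS,Mu}: besides the
Hermite families there is the Okamoto family \cite{KO,NY}.
The rational solutions are also known for the second Painlev\'e
hierarchy \cite{GLS}, which is a symmetric special case \cite{AM}, and
for the Noumi--Yamada systems of type $A_{2n}^{(1)}$ \cite{GGM}, which
generalize $\mathrm{P_{IV}}$ in another direction. For the fourth
Painlev\'e hierarchy, particular rational solutions are known
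\cite{Gr,KK}, but we know of no classification.
Diarra and Loray \cite{DL} treat $2\times2$ isomonodromic deformations
that are algebraic in \emph{all} the times, which is a much stronger
hypothesis than rationality in $x$. For $n\times n$ systems, Beals and
Sattinger \cite{BS} showed that trivial Stokes matrices lead to
solutions rational in $x$. The converse fails for $\mathrm{P_{IV}}$,
and our main result determines the orders $l$ for which it holds.

We work with any simple Lie algebra $\fg$, and we denote its Coxeter
number by $h$. This article contains three results.
\begin{description}
\item[Triviality of the Stokes matrices] \ \\
If $l>h$, every solution that is rational in $x$ has trivial Stokes
matrices. The same holds for all $l\ge3$ if the direction of the
$x$-flow is generic (Theorem \ref{thm:main}). Nothing is assumed about
the growth at $x=\infty$ or the dependence on the other times.

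\item[Classification of rational solutions] \ \\
In these cases the rational solutions are parametrized by open subsets
of explicit finite-dimensional flag varieties (Theorem \ref{thm:flag}).
For \eqref{ODE} with $l\ge3$, we list them all and find the exact
condition on $(\alpha,\beta)$ for their existence
(Theorem \ref{thm:sl2}).

\item[Sharpness of the bound] \ \\
For every $\fg$ and every $l$ with $2\le l\le h$, we construct a
rational solution with non-trivial Stokes matrices
(Theorem \ref{thm:sharp}). These solutions generalize Okamoto's.
\end{description}

The proof of Theorem \ref{thm:main} follows the linear problem through
the regions $z\sim x^\rho$ as $\rho$ decreases. The idea of varying a
valuation in this way comes from the theory of non-archimedean
differential modules, in particular from Kedlaya's work \cite{Ke}.
The facts we need from that theory are elementary, and we prove them.

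\section{Formulation of the similarity reduction}
\subsection{General framework}\label{sec:frame}
Let $\fg$ be a complex simple Lie algebra with Killing form $(\,,\,)$
and adjoint group $G$. We fix a Cartan subalgebra and a Borel
subalgebra $\fh\subset\fb_+$, and we write $T$ and $W$ for the maximal
torus and the Weyl group. Let $l\ge2$, and take
$\Lambda,t_1,\dots,t_l,\alpha\in\fh$.
\emph{We always assume that $\Lambda$ and $t_l$ are regular.} Put
\[
 m=l-1,\qquad \theta=z\frac{\pa}{\pa z},\qquad
 Q=x\Lambda z+\sum_{n=1}^l t_nz^n .
\]

The construction of \cite{KK} makes sense for any $\fg$. One imposes
$\theta g(0)=\alpha g(0)+g(0)\beta$ on a loop $g(0)$ and takes the
principal Gauss decomposition $e^Qg(0)=g_{<0}^{-1}g_{\ge0}$.
The Miura-type transformation consists in writing
$g_{<0}=\kappa^{-1}P$ with $\kappa\in G$ and $P=1+O(z^{-1})$.
It yields a linear problem $\theta Y=MY$, $\pa_xY=BY$, together with
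the Borel subalgebra $\fb=\Ad(\kappa)\fb_+$. We take the resulting
equations as our definition, so the existence of the decomposition
need not be assumed.

Consider $\fg$-valued functions
\[
 B=z\Lambda+U(x),\qquad M=lt_lz^l+\sum_{j=0}^{l-1}M_j(x)z^j
\]
that satisfy the zero-curvature equation
\begin{equation}\label{ZC}
 \pa_xM-\theta B+[M,B]=0 .
\end{equation}
Since $t_l$ is regular, there is a unique formal series
$P=1+O(z^{-1})$ with values in $G$ such that
$P^{-1}(\theta-M)P=\theta-D$, where $D$ is an $\fh$-valued polynomial
in $z$ (cf.\ \cite{JMU}). The coefficients of $P$ are polynomials in
the entries of the $M_j$. If $P^{-1}(\pa_x-B)P=\pa_x-\hat B$, then
$\pa_xD-\theta\hat B+[D,\hat B]=0$. The regularity of $t_l$ forces
$\hat B$ to be $\fh$-valued. Hence $\hat B=z\Lambda+a(x)$, and
$D-x\Lambda z$ does not depend on $x$. We fix this constant polynomial
by requiring
\begin{equation}\label{dress}
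\begin{aligned}
 P^{-1}(\theta-M)P&=\theta-\theta Q-\alpha,\\
 P^{-1}(\pa_x-B)P&=\pa_x-z\Lambda-a(x).
\end{aligned}
\end{equation}

A \emph{solution of order $l$} is a pair $(M,B)$ satisfying \eqref{ZC}
and \eqref{dress}, together with a Borel subalgebra $\fb(x)$ that
contains $M_0(x)$ and is preserved by $\pa_x-\ad U$. The class $\beta$
of $-M_0$ in $\fb/[\fb,\fb]\cong\fh$ is constant.

The $T$-valued functions of $x$ act on solutions by gauge
transformations. We use the following terms.
\begin{itemize}
\item A solution is \emph{normalized} if $a=0$. Every solution is
locally gauge equivalent to a normalized one.
\item A solution is \emph{rational} if it is gauge equivalent to one
for which $M$, $B$ and $\fb$ are rational in $x$.
\item A solution is \emph{of polynomial type} if $P$ is a polynomial
in $z^{-1}$.
\end{itemize}
The last condition holds exactly when the Stokes matrices of
$\theta-M$ are trivial. Indeed, a convergent $P$ extends to $z\ne0$
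and has at most a pole at the regular singular point $z=0$.

\subsection{The case of the $\pa$NLS hierarchy}\label{sec:sl2}
Let $\fg=\fsl_2$ with its usual basis $E,F,H$. We take $\Lambda=H$ and
$t_1=0$, and we identify $t_n,\alpha,\beta$ with their coefficients of
$H$. By \cite[\S\S2.3, 4.1]{KK}, the solutions of \eqref{ODE} are the
normalized solutions for which $\fb$ is not the lower triangular
subalgebra. The correspondence is
\begin{equation}\label{dict}
 P_{12}=qz^{-1}+O(z^{-2}),\qquad
 \fb=\text{the stabilizer of }\IC\binom{1}{-r},
\end{equation}
and then $B=zH-2qE-(r'+2qr^2)F$.

The entries of $M$ are differential polynomials in $q,r$, homogeneous
under $(q,r)\mapsto(cq,r/c)$. By gauging $q$ or $r$ to $1$, we see
that a solution is rational if and only if
\begin{equation}\label{ratqr}
 qr,\quad q'/q,\quad r'/r\ \in\ \IC(x),
\end{equation}
where a quotient is omitted if its denominator vanishes identically.
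For $l=2$, this says that the three Painlev\'e functions
$\varphi,\psi_0,\psi_1$ of \cite{KK} are rational. Note that $q$ and
$r$ themselves may contain exponential factors.

\section{Rational solutions and monodromy problem}\label{sec:main}
In this section $l\ge3$, and $(M,B,\fb)$ is a solution with
coefficients in $\IC(x)$. We write $V$ for the adjoint representation
and $d$ for its dimension. The letter $\mu$ runs over the weights,
counted with multiplicity. For $X\in\fh$ we put $R_X=\Ad(P)X$. This
series commutes with $\theta-M$.

\subsection{Preliminaries}
We can write $\fb=\Ad(\kappa)\fb_+$ with $\kappa\in G(\IC(x))$. Hence
\begin{equation}\label{tri}
 \pa_x-U \text{ preserves a complete flag in } V\otimes\IC(x).
\end{equation}
This is the only property of $\fb$ that we use in this section.

The space $\fh_0=\{X\in\fh\,;\,[X,M]=0\}$ is an intersection of root
hyperplanes, so $\fh=\fh_0\oplus\fh_0^\perp$. By the uniqueness of
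$P$, the space $\fh_0$ commutes with $P$, and hence with $U$. We
subtract the $\fh_0$-component of $a$ from both $U$ and $a$. This
keeps $M$, $P$, \eqref{ZC} and \eqref{dress}. It also keeps
\eqref{tri}, because it changes $\pa_x-U$ by a scalar on each
$\fh_0$-weight space. So we may assume that
\begin{equation}\label{aperp}
 a\in\fh_0^\perp\otimes\IC(x).
\end{equation}

Fix $x_0\in\IC\cup\{\infty\}$, and let $\pi=x-x_0$ or $\pi=1/x$
accordingly. Put
\[
 \delta=-\pi\frac{\pa}{\pa\pi},\qquad
 \nabla_\theta=\theta-M,\qquad \nabla_\delta=\delta-(\delta x)B,
\]
where $\delta$ is taken at fixed $z$. For a rational number $\rho\ge0$
with denominator $N$, we introduce
\[
 \varpi=\pi^{1/N},\qquad \xi=\pi^\rho z,\qquad u=\xi^{-1},
\]
and the rings
\[
 K=\IC((\varpi)),\quad \IO=\IC((u))[[\varpi]],\quad
 \IF=\IO[\varpi^{-1}],\quad \IA=\IC[[u,\varpi]][\varpi^{-1}].
\]
The field $\IF$ contains $\IC(x,z)$, and $\IA$ is a subring of both
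$\IF$ and $K[[u]]$. We write $\deg_\rho f=s$, or simply $\deg f=s$,
if $\pi^sf$ is a unit of $\IO$. Thus
$\deg_\rho(\pi^{-i}z^k)=i+k\rho$. Terms of negative degree are denoted
by $o(1)$. Neither $\theta$ nor $\delta$ raises the degree, and
\begin{equation}\label{delta}
 \delta\bigl(\pi^{-s}f(\xi)\bigr)=\pi^{-s}(sf-\rho\,\theta f).
\end{equation}
A \emph{lattice} in an $\IF$-vector space is the $\IO$-span of a
basis.

We prepare two lemmas. The first is a form of the criterion of Fuchs
and Katz \cite{Ka}.

\begin{lemma}\label{lem:lattice}
Let $\nabla$ be a connection on $\IF^d$ with respect to a constant
linear combination of $\theta$ and $\delta$, and let
$0<s\in N^{-1}\IZ$.

{\rm(i)} If $\pi^s\nabla$ preserves a lattice $L$, it induces a
$\IC((u))$-linear operator on $L/\varpi L$. The characteristic
polynomial of this operator does not depend on $L$.

{\rm(ii)} Let $v$ be a cyclic vector, with
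$\nabla^dv+\sum_{i=1}^dc_i\nabla^{d-i}v=0$. Such a lattice exists if
and only if $\deg c_i\le is$ for all $i$. The characteristic
polynomial is then $Z^d+\sum_i\pi^{is}c_iZ^{d-i}$ modulo $\varpi$.
The inequalities give a stable lattice also when $s=0$.
\end{lemma}
\begin{proof}
(i) The induced operator is linear because $s>0$. If $L,L'$ are stable
and $\varpi L\subset L'\subset L$, then $L/\varpi L$ and
$L'/\varpi L'$ are both built from the two pieces $L'/\varpi L$ and
$L/L'\cong\varpi L/\varpi L'$. In general, use the chain of stable
lattices $L'+\varpi^jL$, $j\in\IZ$.

(ii) If the inequalities hold, the vectors $\pi^{is}\nabla^iv$
$(0\le i<d)$ span a stable lattice, and for $s>0$ the reduction is a
companion matrix. Suppose instead that $s'=\max_i(\deg c_i)/i>s$.
After enlarging $N$, we get a lattice on which $\pi^{s'}\nabla$ has a
non-nilpotent reduction. On a lattice stable under $\pi^s\nabla$, this
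reduction would be zero, which contradicts (i).
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\cD$ be a $\IC$-linear operator that preserves a decreasing
filtration of a vector space. Let $v=\sum_cv_c$ be a finite sum over
distinct $c\in\IC$, with $(\cD-c)^jv_c\to0$ as $j\to\infty$. Then
there are $\Pi_j\in\IC[Z]$ with $\Pi_j(\cD)v\to\sum_cc\,v_c$.
\end{lemma}
\begin{proof}
Choose $\Pi_j\equiv c$ modulo $(Z-c)^j$ for each $c$.
\end{proof}

\subsection{Admissible scales}
We attach a number $s$ and an operator $\nabla$ to $(x_0,\rho)$ as
follows:
\[
\begin{array}{c|l|c|c}
 & \text{range} & s & \nabla\\ \hline
 \text{(A)} & x_0\ne\infty,\ \rho\ge0;\ \text{ or }\
   x_0=\infty,\ \rho\ge1/m & l\rho & \nabla_\theta\\
 \text{(B)} & x_0=\infty,\ 0\le\rho<1/m & 1+\rho & \nabla_\delta
\end{array}
\]
In both cases $s=\deg Q$. We call $\rho$ \emph{admissible} if
$\pi^s\nabla$ preserves a lattice in $V\otimes\IF$. We allow arbitrary
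lattices because $M$ itself may have degree greater than $s$.
Our goal is to show that $\rho=0$ is admissible.

\begin{lemma}\label{lem:S}
If $\rho$ is admissible, there is $\chi\in\fh\otimes u\IA$ with
$\deg\chi\le s$ such that $S=Pe^\chi$ belongs to $G(\IA)$.
It is unique up to terms of degree $\le0$.
\end{lemma}
\begin{proof}
In case (A), put $\cD=-z^{-l}\nabla_\theta$ and $X=lt_l$. In case (B),
put $\cD=-(xz)^{-1}\nabla_\delta$ and $X=\Lambda$. Then $\cD$ is
$\pi^s\nabla$ multiplied by a unit of $\IO$, so it preserves a
lattice. It also preserves $V\otimes K[u]$ and the $u$-adic filtration
of $V\otimes K[[u]]$. By \eqref{dress}, the operator $\cD-\mu(X)$
raises the $u$-adic order on $P(V_\mu\otimes K[[u]])$.

Let $v\in V$. By Lemma \ref{lem:proj}, $R_Xv$ is a $u$-adic limit of
vectors $\Pi_j(\cD)v\in V\otimes K[u]$. These vectors all lie in one
lattice, so their degrees are bounded. Hence $R_X\in\fg\otimes\IA$.

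Thus $R_X$ is an $\IA$-point of the closed orbit $\Ad(G)X\cong G/T$.
The ring $\IA$ is factorial, so every $T$-torsor over it is trivial.
Therefore $R_X=\Ad(S)X$ for some $S\in G(\IA)$, and
$P^{-1}S\in T(K[[u]])$. Multiplying $S$ by an element of $T(K)$, we
get $P^{-1}S=e^\chi$ with $\chi\in\fh\otimes uK[[u]]$. Now
\begin{equation}\label{ylambda}
\begin{aligned}
 S^{-1}\nabla_\theta S&=\theta-y, & y&=\theta(Q-\chi)+\alpha,\\
 S^{-1}\nabla_\delta S&=\delta-\lambda, &
 \lambda&=\delta(Q-\chi)+(\delta x)a .
\end{aligned}
\end{equation}
The entries of $y$ lie in $\IA[\xi]$, so $\chi\in\fh\otimes u\IA$.

Consider case (A). If $\deg\mu(y)>s$ for some $\mu$, then
$\{\pi^s(\theta-\mu(y))\}^j1$ has degree $j(\deg\mu(y)-s)$. This is
unbounded, which contradicts admissibility. So $\deg y\le s$, and
hence $\deg\chi\le s$. In case (B), the same argument gives
$\deg\lambda\le s$. Taking the negative powers of $\xi$, we get
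$\deg\delta\chi\le s$. A monomial $\pi^{-i}z^{-k}$ $(k\ge1)$ of degree
greater than $s$ has $i>0$, and $\delta$ multiplies it by $i$. So
again $\deg\chi\le s$.

Finally, two choices of $S$ differ by an element of $T(\IA)$ that
equals $1$ at $u=0$. A unit of $\IA$ with this property lies in
$1+u\IC[[u,\varpi]]$, so its logarithm has degree $\le0$.
\end{proof}

\begin{lemma}\label{lem:a}
If $\rho$ is admissible and $s>0$, then $\deg((\delta x)a)\le s$.
\end{lemma}
\begin{proof}
Suppose that $(\delta x)a=\pi^{-s'}(X+o(1))$ with $s'>s$ and
$0\ne X\in\fh$. By \eqref{ylambda}, the operator
$\cD=-\pi^{s'}\nabla_\delta$ preserves the lattice $S(V\otimes\IO)$,
and $\cD-\mu(X)$ raises the $\varpi$-adic order on
$S(V_\mu\otimes\IF)$. It also preserves $V\otimes K[\xi]$. So
Lemma \ref{lem:proj} shows that the entries of $R_X=\Ad(S)X$ lie in
$\IC[\xi]((\varpi))$. They also lie in
$\IA\subset\IC[[u]]((\varpi))$. Hence $R_X$ does not depend on $z$,
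and it equals its value $X$ at $z=\infty$. This gives $[X,M]=0$, which
contradicts \eqref{aperp}.
\end{proof}

For admissible $\rho$ with $s>0$, we can now define
$f\in\fh\otimes\IC((u))$ and $\bar a\in\fh$ by
\[
 Q-\chi=\pi^{-s}(f+o(1)),\qquad (\delta x)a=\pi^{-s}(\bar a+o(1)).
\]
Note that $\bar a=0$ if $s\notin\IZ$. By \eqref{delta} and
\eqref{ylambda}, both $\pi^s\nabla_\theta$ and $\pi^s\nabla_\delta$
preserve the lattice $S(V\otimes\IO)$. Their reductions are $-\bar y$
and $-\bar\lambda$, where
\begin{equation}\label{bar}
 \bar y=\theta f,\qquad \bar\lambda=sf-\rho\,\theta f+\bar a .
\end{equation}

\begin{lemma}\label{lem:curve}
Let $\rho$ be admissible and $s>0$.

{\rm(i)} For all $p\in\IC[\fh]^W$ and $c_1,c_2\in\IC$, we have
$p(c_1\bar y+c_2\bar\lambda)\in\IC[\xi]$. In particular, the
coordinates of $\bar y$ and $\bar\lambda$ are integral over
$\IC[\xi]$.

{\rm(ii)} If $s\notin\IZ$, then every branch of $\bar\lambda$ vanishes
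at $\xi=0$.
\end{lemma}
\begin{proof}
(i) For a finite-dimensional $G$-module $V'$, put
\[
 L=S(V'\otimes\IO),\qquad \cN=L\cap(V'\otimes K[\xi]).
\]
Both are stable under $\pi^s\nabla_\theta$ and $\pi^s\nabla_\delta$.
For large $j$, the module $\cN$ lies between the two modules
$\varpi^{\pm j}V'\otimes\IC[[\varpi]][\xi]$. So it is finitely
generated over $\IC[[\varpi]][\xi]$. The quotient $\cN/\varpi\cN$
embeds in $L/\varpi L$, so it is free over $\IC[\xi]$. Moreover
$\IO\cN$ is a stable lattice, whose reduction is
$\IC((u))\otimes_{\IC[\xi]}\cN/\varpi\cN$.

By Lemma \ref{lem:lattice}(i), the product
$\prod_\mu(Z+\mu(c_1\bar y+c_2\bar\lambda))$ over the weights of $V'$
is the characteristic polynomial of an endomorphism of
$\cN/\varpi\cN$. Hence its coefficients lie in $\IC[\xi]$. The power
sums $\sum_\mu\mu^j$ span $\IC[\fh]^W$ as $j$ and $V'$ vary, and (i)
follows.

(ii) Take $V'=V$. Then $\cN/\xi\cN$ is a $\IC[[\varpi]]$-lattice in
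$V\otimes K$, stable under $\pi^s(\delta-(\delta x)U)$. Filter it by
the flag \eqref{tri}. On each graded line the operator has the form
$\pi^s(\delta-c)$ with $c\in\IC(x)$, and stability gives
$\deg c\le s$. Since $\deg c$ is an integer, we have $\deg c<s$. So
the operator is nilpotent on $\cN/(\xi,\varpi)\cN$. This means that
$\prod_\mu(Z+\mu(\bar\lambda))$ equals $Z^d$ at $\xi=0$.
\end{proof}

We shall often use the following remark. If all invariants of an
element of $\fh\otimes\IC((u))$ are constant, then the element is
constant, because its coordinates are algebraic over $\IC$.

\subsection{The critical scale}
At $x_0=\infty$ and $\rho=1/m$, the terms $t_lz^l$ and $x\Lambda z$ of
$Q$ have the same degree. This is the only scale at which an
obstruction occurs. For fixed $l\ge3$ and $t_l$, let $\Sigma$ be the
set of regular $\Lambda\in\fh$ for which there is a series
\begin{equation}\label{fcrit}
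 f=t_l\xi^l+\Lambda\xi+\sum_{j\ge1}f_j\,\xi^{1-mj},
 \qquad f_j\in\fh\ \text{ not all zero},
\end{equation}
with the following properties:
\begin{itemize}
\item[(a)] $p(c_1f+c_2\theta f)\in\IC[\xi]$ for all $p\in\IC[\fh]^W$
and $c_1,c_2\in\IC$;
\item[(b)] every branch of $f$ vanishes at $\xi=0$.
\end{itemize}
Property (a) implies that the Puiseux expansions of $f$ at $\xi=0$
have no negative exponents. So it already implies that every branch of
$\theta f$ vanishes there.

\begin{proposition}\label{prop:Sigma}
The set $\Sigma$ is empty if $l>h$. For every $l\ge3$, it is contained
in a proper algebraic subset of $\fh$.
\end{proposition}
\begin{proof}
Let $p_i$ be homogeneous generators of $\IC[\fh]^W$, defined over
$\IQ$. Their degrees $d_i$ are at most $h$. Put
\[
 \hat f=\frac{lf-\theta f}{m}
 =\Lambda\xi+\sum_{j\ge1}(j+1)f_j\,\xi^{1-mj}.
\]
Then $p_i(\hat f)$ is a polynomial without constant term, and it lies
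in $\xi^{d_i}\IC[[\xi^{-m}]]$. If $l>h$, then $m\ge d_i$, so
$p_i(\hat f)=p_i(\Lambda)\xi^{d_i}$. Hence $\hat f/\xi$ is constant and
all $f_j$ vanish. This proves the first statement.

Let $k_0$ be the field generated over $\IQ$ by the values of the
simple roots on $t_l$. The Jacobian of $(p_i)$ is invertible at $t_l$.
So each coefficient of $f$ is a polynomial over $k_0$ in the finitely
many coefficients of the polynomials $p_i(f)$. In terms of the latter,
\eqref{fcrit}, (a) and (b) are locally closed conditions. Thus
$\Sigma$ is constructible and defined over $k_0$. It suffices to show
that $\Lambda\notin\Sigma$ when the values of the simple roots on
$\Lambda$ are algebraically independent over $k_0$.

Suppose that $f$ exists for such a $\Lambda$. Let
$\cK\subset\IC((u))$ be the field generated over $\IC(\xi)$ by the
coordinates of $f$. Each conjugate of $f$ has the same invariants as
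$f$, so it equals $wf$ for a unique $w\in W$. Hence $\cK/\IC(\xi)$ is
Galois, and its group is identified with a subgroup $\Gamma$ of $W$.

For $X\in\fh$, choose a derivation $\pa_X$ of the field $\IC$ that
vanishes on $k_0$ and satisfies $\pa_X\Lambda=X$. Extend it to
$\IC((u))$ coefficientwise. It preserves $\IC(\xi)$. Derivations
extend uniquely to algebraic extensions, so $\pa_X$ preserves $\cK$
and commutes with the Galois group. Therefore
\[
 \phi_X:=\pa_Xf=X\xi+O(\xi^{1-m})
\]
transforms under $\Gamma$ in the same way as $f$. At a place of $\cK$
over $\xi_0\in\IC$, write $f=\sum_{\nu\ge0}c_\nu(\xi-\xi_0)^\nu$. By
the same uniqueness,
\[
 \phi_X=\sum_{\nu\ge0}(\pa_Xc_\nu)(\xi-\xi_0)^\nu
        -(\pa_X\xi_0)\frac{df}{d\xi}.
\]
If $\xi_0\ne0$, this has no pole, because $\theta f$ is integral. If
$\xi_0=0$, it vanishes at the place, by (b).

So $(\phi_X,\phi_Y)$ is a polynomial in $\xi$ that vanishes at $0$. It
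equals $(X,Y)\xi^2+O(\xi^{2-m})$, and $m\ge2$. We conclude that
\[
 (\phi_X,\phi_Y)=(X,Y)\,\xi^2 .
\]
At any place over $\xi_0\ne0$, the values of the $\phi_X$ therefore
span $\fh$. The inertia group of the place fixes these values, so it
is trivial. The extension is also unramified at infinity, since
$\cK\subset\IC((u))$. A connected covering of the projective line with
at most one branch point is trivial, so $\cK=\IC(\xi)$. Then $f$ is
rational and integral, hence a polynomial. This contradicts
\eqref{fcrit}.
\end{proof}

\begin{lemma}\label{lem:small}
Assume that $\Lambda\notin\Sigma$. If $\rho$ is admissible and $s>0$,
then $\deg\chi<s$.
\end{lemma}
\begin{proof}
Write $\chi=\pi^{-s}(\sum_{k\ge1}\chi_k\xi^{-k}+o(1))$. We show that
all $\chi_k$ vanish.

Suppose first that $x_0\ne\infty$, or that $x_0=\infty$ and
$\rho>1/m$. Then $f=t_l\xi^l-\sum\chi_k\xi^{-k}$, and \eqref{bar}
gives
\[
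 \bar\lambda=\bar a-\sum_{k\ge1}(s+k\rho)\chi_k\xi^{-k}.
\]
By Lemma \ref{lem:curve}(i), the invariants of $\bar\lambda$ are
polynomials in $\xi$. They contain no positive powers of $\xi$, so
they are constant. Hence $\bar\lambda$ is constant and all $\chi_k$
vanish.

In case (B) we have $f=\Lambda\xi-\sum\chi_k\xi^{-k}$, and the same
argument applies to
\[
 \bar\lambda-\bar y=\bar a-(1+\rho)\sum_{k\ge1}(k+1)\chi_k\xi^{-k}.
\]

Finally, let $x_0=\infty$ and $\rho=1/m$. Then $s=l/m\notin\IZ$ and
$\bar a=0$. Let $\zeta$ be a primitive $m$-th root of unity. The
automorphism $\varpi\mapsto\zeta\varpi$, $z\mapsto z$ preserves $\IA$.
It fixes $P$, because the coefficients of $P$ are rational in $x$. By
the uniqueness in Lemma \ref{lem:S}, it fixes the leading part
$\sum\chi_k\varpi^{-l-k}z^{-k}$ of $\chi$. Hence $\chi_k=0$ unless
$k\equiv-1\pmod m$.

So if some $\chi_k$ is non-zero, then $f$ has the form \eqref{fcrit}.
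Since $\theta f=\bar y$ and $f=(\bar\lambda+\rho\bar y)/s$,
Lemma \ref{lem:curve} gives (a) and (b). This contradicts
$\Lambda\notin\Sigma$.
\end{proof}

\subsection{Triviality of the Stokes matrices}
\begin{proposition}\label{prop:zero}
If $\Lambda\notin\Sigma$, then $\rho=0$ is admissible at every $x_0$.
\end{proposition}
\begin{proof}
Put $\rho_1=0$ if $x_0\ne\infty$, and $\rho_1=1/m$ if $x_0=\infty$.
Choose a cyclic vector for $\nabla_\theta$ in $V\otimes\IC(x,z)$, and
let $c_i\in\IC(x,z)$ be as in Lemma \ref{lem:lattice}. Define
constants $b_i$ and a function $\varepsilon$ by
\[
 \prod_\mu(Z+\mu(lt_l))=Z^d+\sum_ib_iZ^{d-i},\qquad
 \varepsilon(\rho)=\max_i\{\deg_\rho(c_i-b_iz^{li})-il\rho\}.
\]
Unless it is identically $-\infty$, the function $\varepsilon$ extends
to a continuous piecewise linear function of the real variable $\rho$,
with finitely many pieces and integer coefficients.

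Let $\rho>\rho_1$ be rational. By Lemma \ref{lem:lattice}(ii), $\rho$
is admissible if and only if $\varepsilon(\rho)\le0$. In that case
Lemma \ref{lem:small} gives $\bar y=lt_l\xi^l$, and the comparison of
characteristic polynomials in Lemma \ref{lem:lattice} gives
$\varepsilon(\rho)<0$. So $\varepsilon$ has no rational zero in
$(\rho_1,\infty)$, and therefore no zero there at all.

Every large $\rho$ is admissible, because then $\deg_\rho M=l\rho$ and
$V\otimes\IO$ is stable. Hence $\varepsilon<0$ on $(\rho_1,\infty)$,
and $\varepsilon(\rho_1)\le0$. Thus $\rho_1$ is admissible. This
settles the case $x_0\ne\infty$.

For $x_0=\infty$ we repeat the argument on $[0,1/m]$, with a cyclic
vector for $\nabla_\delta$ and with
\[
 \prod_\mu(Z+\mu(\Lambda))=Z^d+\sum_ib_iZ^{d-i},\qquad
 \varepsilon(\rho)=\max_i\{\deg_\rho(c_i-b_ix^iz^i)-i(1+\rho)\}.
\]
Let $\rho\in(0,1/m]$ be admissible. Then $s=1+\rho\notin\IZ$, so
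Lemma \ref{lem:small} and \eqref{bar} give $\bar\lambda=\Lambda\xi$.
Hence $\varepsilon(\rho)<0$. In particular $\varepsilon(1/m)<0$.
A rational $\rho\in[0,1/m)$ with $\varepsilon(\rho)\le0$ is
admissible. So, as before, $\varepsilon$ has no zero in $(0,1/m]$.
Therefore $\varepsilon(0)\le0$, and $\rho=0$ is admissible.
\end{proof}

\begin{theorem}\label{thm:main}
Let $t_1,\dots,t_{l-1}$ and $\alpha$ be arbitrary. Assume either that
$l>h$, or that $l\ge3$ and $\Lambda$ lies outside the set $\Sigma$ of
Proposition \ref{prop:Sigma}. Then every rational solution of order
$l$ is of polynomial type.
\end{theorem}
\begin{proof}
In both cases $l\ge3$ and $\Lambda\notin\Sigma$. Being of polynomial
type is a gauge invariant property, so we may work in the gauge of
this section. Write $R_\Lambda=\sum_{k\ge0}R_k(x)z^{-k}$. The $R_k$
are rational, and their poles in $\IC$ are among the finitely many
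poles of $M$. By Proposition \ref{prop:zero} and Lemma \ref{lem:S}, we
have $R_\Lambda=\Ad(S)\Lambda\in\fg\otimes\IA$ for $\rho=0$ at every
$x_0$. So the orders of the poles of $R_k$ are bounded independently
of $k$.

Now take $x_0=\infty$ and $\rho=0$, so that $s=1$ and $\xi=z$.
Lemma \ref{lem:small} gives $\bar y=\Lambda z$. The operator
$\cD=-(xz)^{-1}\nabla_\theta$ preserves both $S(V\otimes\IO)$ and
$V\otimes K[z,z^{-1}]$, and $\cD-\mu(\Lambda)$ raises the $\pi$-adic
order on $S(V_\mu\otimes\IF)$. By Lemma \ref{lem:proj},
\[
 R_\Lambda\in\fg\otimes\IC[z,z^{-1}]((x^{-1})).
\]
Thus the order of vanishing of $R_k$ at $x=\infty$ tends to infinity
with $k$. A non-zero rational function has as many zeros as poles, so
$R_k=0$ for large $k$.

We now argue as in Lemma \ref{lem:S}, over the factorial ring
$\IC(x)[z^{-1}]$. This gives $S=Pe^\chi\in G(\IC(x)[z^{-1}])$, which
transforms $\theta-M$ into $\theta-\theta Q-\alpha+\theta\chi$. Here
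$\theta\chi$ is an $\fh$-valued polynomial in $z^{-1}$ without
constant term. Since $z=0$ is a regular singular point of $\theta-M$,
we must have $\chi=0$. Hence $P=S$ is a polynomial in $z^{-1}$.
\end{proof}

\textbf{Remark 1.}
If we forget $\fb$, we obtain the similarity reduction of the
homogeneous (NLS type) hierarchy, which is the setting of \cite{BS}.
Property \eqref{tri} was used only to obtain (b). The two parts of
Proposition \ref{prop:Sigma} do not need (b) when $m>h$ and $m\ge3$,
respectively. So Theorem \ref{thm:main} holds for rational pairs
$(M,B)$ if $l>h+1$, or if $l\ge4$ and $\Lambda$ is generic.

\section{Classification and special solutions}
\subsection{Parametrization by the affine flag variety}
We use standard facts on the Bruhat and Birkhoff decompositions
\cite{Ku}. Let $I\subset G(\IC[[z]])$ be the Iwahori subgroup attached
to $\fb_+$, and let $\cF$ be the neutral component of $G(\IC((z)))/I$.
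Its Bruhat cells are indexed by the elements $z^\nu w$ of the affine
Weyl group, where $w\in W$ and $\nu$ lies in the coroot lattice. The
points
\[
 P^{-1}\kappa I,\qquad P\in G(\IC[z^{-1}]),\quad P(\infty)=1,\quad
 \kappa\in G,
\]
form a Zariski open set $\Omega$. Both $P$ and $\Ad(\kappa)\fb_+$ are
regular functions of the point of $\Omega$.

Let $e_\gamma$ denote the root vectors of $\fg$. Let $G_\alpha$ be the
finite-dimensional reductive group generated by $T$ and the subgroups
$\exp(\IC z^{\gamma(\alpha)}e_\gamma)$, where $\gamma$ runs over the
roots with $\gamma(\alpha)\in\IZ$. Put
\[
 \cF^\alpha=\bigcup_{\nu,w}G_\alpha z^\nu wI/I .
\]
Each orbit in this union is a flag variety of $G_\alpha$.

\begin{theorem}\label{thm:flag}
The normalized solutions of polynomial type correspond bijectively to
the points $p\in\cF^\alpha$ such that $e^Qp\in\Omega$ for some $x$.
The correspondence is given by
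\begin{equation}\label{corr}
 e^Qp=P^{-1}\kappa I,\qquad \fb=\Ad(\kappa)\fb_+ .
\end{equation}
These solutions are rational in $x,t_1,\dots,t_l$. If
$p\in G_\alpha z^\nu wI/I$, then $\beta=w^{-1}(\nu-\alpha)$.
Under the assumptions of Theorem \ref{thm:main}, there are no other
normalized rational solutions.
\end{theorem}
\begin{proof}
Each point of $\cF$ can be written uniquely as
$\prod\exp(c_{\gamma,k}z^ke_\gamma)\,z^\nu wI$, where the product runs
in a fixed order over the affine roots of the Bruhat cell. The flow
$\exp(\epsilon(\theta-\alpha))$ multiplies $c_{\gamma,k}$ by
$e^{\epsilon(k-\gamma(\alpha))}$, and it commutes with $G_\alpha$. So
$\cF^\alpha$ is its fixed locus. In other words, $gI\in\cF^\alpha$ if
and only if $g^{-1}(\theta-\alpha)g\in\theta+\Lie I$.

Let $P(x)^{-1}\kappa(x)I$ be a curve in $\Omega$, with $P$ of bounded
degree. Define $M,B$ by \eqref{dress} with $a=0$. They are Laurent
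polynomials in $z$ with the required leading terms. For
$g=e^{-Q}P^{-1}\kappa$, we have the operator identities
\[
 g^{-1}(\theta-\alpha)g=\kappa^{-1}(\theta-M)\kappa,\qquad
 g^{-1}\pa_x\,g=\kappa^{-1}(\pa_x-B)\kappa .
\]
The triple $(M,B,\Ad(\kappa)\fb_+)$ is a solution exactly when the
right-hand sides lie in $\theta+\Lie I$ and $\pa_x+\Lie I$. This means
that $gI$ lies in $\cF^\alpha$ and does not depend on $x$. Since $M$
determines $P$, we obtain the bijection. The first identity also gives
$\beta$, because
$(z^\nu w)^{-1}(\theta-\alpha)z^\nu w=\theta+w^{-1}(\nu-\alpha)$.

The element $e^Q$ acts on each Bruhat cell through a
finite-dimensional unipotent group. So $P$ and $\fb$ are rational in
$x$ and the $t_n$. The last statement is Theorem \ref{thm:main}.
\end{proof}

In particular, under the assumptions of Theorem \ref{thm:main}, a
rational solution can exist only if $-\beta$ lies in the affine Weyl
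group orbit of $\alpha$. If moreover no root takes an integer value on
$\alpha$, then every rational solution has $P=1$.

\subsection{Tau-functions of the $\pa$NLS hierarchy}
We return to the setting of Section \ref{sec:sl2}. Put
$\eta=xz+\sum_{n=2}^lt_nz^n$, and define
\[
 e^{2\eta}=\sum_{j\in\IZ}\sigma_jz^j,\qquad
 \tau_{n,j}=\det(\sigma_{j-i+k})_{1\le i,k\le n},
\]
with $\tau_{0,j}=1$ and $\tau_{-1,j}=0$. For $n,j\ge0$, this is the
Schur polynomial of the $n\times j$ rectangle, and its degree in $x$
is exactly $nj$. For $n\ge1$ and $j<0$, it vanishes.

\begin{theorem}\label{thm:sl2}
Let $l\ge3$, and let $t_2,\dots,t_l\in\IC$ with $t_l\ne0$. The
solutions $(q,r)\ne(0,0)$ of \eqref{ODE} that satisfy \eqref{ratqr}
are exactly the following:
\[
 \alpha=\frac{n-j}{2},\qquad
 q=C\,\frac{\tau_{n+1,j-1}}{\tau_{n,j}},\qquad C\in\IC^\times,
\]
where the integers $n,j$, the parameter $\beta$ and the function $r$
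are given by one of the two rows
\[
\begin{array}{c|c|c}
 (n,j) & \beta & r\\ \hline
 n\ge0,\ j\ge1 & (n+j)/2 & -C^{-1}\,\tau_{n-1,j}/\tau_{n,j-1}\\
 n\ge0,\ j\ge0 & -(n+j)/2 & C^{-1}\,\tau_{n,j+1}/\tau_{n+1,j}
\end{array}
\]
Thus a non-zero rational solution exists if and only if
$\beta\pm\alpha\in\IZ$ and either
\[
 \beta+\alpha\ge0,\ \ \beta-\alpha\ge1,\qquad\text{or}\qquad
 \beta+\alpha\le0,\ \ \beta-\alpha\le0 .
\]
It is then unique up to $(q,r)\mapsto(cq,r/c)$.
\end{theorem}
\begin{proof}
Since $h=2$, Theorem \ref{thm:flag} gives all rational solutions. The
points $z^{nH}wI$ are fixed by $e^Q$, and they lie in $\Omega$ only
for $n=0$. They give $q=r=0$, or else the excluded lower triangular
$\fb$.

Other points of $\cF^\alpha$ exist only if $2\alpha\in\IZ$. In that
case the $G_\alpha$-orbits are projective lines, and their remaining
points are
\[
 p=\exp(cz^{2\alpha}E)\,z^{nH}wI,\qquad c\ne0,\quad n\in\IZ,
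\]
subject to the condition that the first factor moves $z^{nH}wI$. Put
$j=n-2\alpha$. For $w=1$ the condition is $n+j>0$, and
$\beta=(n+j)/2$. For $w\ne1$ it is $n+j\ge0$, and $\beta=-(n+j)/2$.

The relation \eqref{corr} says that
\[
 \Psi=P\begin{pmatrix}z^n&cz^{-j}e^{2\eta}\\0&z^{-n}\end{pmatrix}
\]
is regular at $z=0$, and that $\fb$ stabilizes the line spanned by the
first column of $\Psi(0)w$. This is the factorization problem of
orthogonal polynomials \cite{FIK}, which was used for $l=2$ in
\cite{Bu}. Put $\omega=cz^{-n-j}e^{2\eta}$. The first column of $\Psi$
is regular when $A_1=z^nP_{11}$ is a monic polynomial of degree $n$
and $A_2=z^nP_{21}$ is a polynomial of degree less than $n$. In
particular $n\ge0$. The second column is
$(\omega A_1+z^{-n}P_{12},\ \omega A_2+z^{-n}P_{22})$. Its regularity
determines $P_{12}$ and $P_{22}$, and the condition $P(\infty)=1$
becomes
\begin{equation}\label{orth}
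 \Res_{z=0}z^i\omega A_1=0,\qquad
 \Res_{z=0}z^i\omega A_2=-\delta_{i,n-1}\qquad(0\le i<n).
\end{equation}
We then have $q=-\Res_{z=0}z^n\omega A_1$.

Any solution of \eqref{orth} has $\det P=1$, because $\det P=\det\Psi$
is regular at $0$. So it gives the factorization \eqref{corr}, which
is unique. Since $\Res_{z=0}z^i\omega=c\,\sigma_{n+j-1-i}$, both
linear systems in \eqref{orth} have determinant $\pm c^n\tau_{n,j}$.
Hence $e^Qp\in\Omega$ if and only if $n\ge0$ and $\tau_{n,j}\ne0$.
Together with $n+j\ge0$, this forces $j\ge0$.

Put $C=(-1)^{n+1}c$. Cramer's rule gives
$q=C\tau_{n+1,j-1}/\tau_{n,j}$ and
\[
 \Psi(0)=\frac{(-1)^n}{\tau_{n,j}}
 \begin{pmatrix}
  \tau_{n,j-1}&-C\tau_{n+1,j}\\
  C^{-1}\tau_{n-1,j}&\tau_{n,j+1}
 \end{pmatrix}.
\]
By \eqref{dict}, the two columns give the two formulas for $r$. The
case $w=1$, $j=0$ has $n\ge1$ and $\tau_{n,-1}=0$, so it gives the
excluded $\fb$. Finally, $(\alpha,\beta)$ determines the row of the
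table and the pair $(n,j)$.
\end{proof}

\subsection{Solutions of Okamoto type}
We now show that the bound $l>h$ cannot be lowered. We use the
pull-back method for algebraic solutions (see \cite{DL}), applied to
the Frenkel--Gross connection \cite{FG} with a modified residue.

Let $e$ be the sum of the simple root vectors, $e_0$ a lowest root
vector, and $\rho^\vee$ half the sum of the positive coroots. Then
$[\rho^\vee,e]=e$ and $[\rho^\vee,e_0]=(1-h)e_0$. By Kostant's theorem
\cite{Ko}, $e+e_0$ is conjugate to a regular element
$\Lambda_0\in\fh$.

\begin{theorem}\label{thm:sharp}
Let $2\le l\le h$, $\Lambda=(h+1)\Lambda_0$ and $t_l=h\Lambda_0$. For
suitable $t_1,\dots,t_{l-1}$ and $\alpha$, there is a rational
solution of order $l$ that is not of polynomial type.
\end{theorem}
\begin{proof}
Put $k=h-m\ge1$ and $J=e+z^k(z^m+x)e_0$, and define
\[
 B^0=(h+1)J,\qquad M^0=(kx+hlz^m)J-\frac{k}{h+1}\rho^\vee .
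\]
Then
\begin{align*}
 \pa_xM^0&=kJ+(hlz^h+kxz^k)e_0,\\
 \theta B^0&=(h+1)(hz^h+kxz^k)e_0,\\
 [M^0,B^0]&=-kJ+kh(z^h+xz^k)e_0 .
\end{align*}
Since $k+l=h+1$, the equation \eqref{ZC} holds. At $z=0$, both $B^0$
and $M^0$ lie in $\fb_+$.

We have $\Ad(z^{\rho^\vee})J=z(e+e_0)+xz^{1-m}e_0$. So the argument of
Section \ref{sec:frame} gives $P^0\in G(\IC(x)((z^{-1})))$ that
transforms $(M^0,B^0)$ into the diagonal form \eqref{dress}. Here
$\Lambda$ and $t_l$ are as stated, and $t_1,\dots,t_{l-1}$ and the
exponent $\alpha^0$ are certain constants.

By the Birkhoff decomposition over the field $\IC(x)$, we have
$P^0=g\,\tilde w\,g'$. Here $g\in G(\IC(x)[z])$, $\tilde w$ belongs to
the extended affine Weyl group, and $g'$ lies in the pro-unipotent
radical of an Iwahori subgroup at $z=\infty$. Split
$\tilde wg'\tilde w^{-1}$ into two factors, according to whether the
affine roots have degree $\ge0$ or $<0$ in $z$. This gives
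\[
 P^0=g_+Pz^\nu,\qquad g_+\in G(\IC(x)[z]),\quad P=1+O(z^{-1}),
\]
with a coweight $\nu$.

Let $(M,B)$ be the gauge transform of $(M^0,B^0)$ by $g_+^{-1}$, and
put $\fb=\Ad(g_+|_{z=0})^{-1}\fb_+$. Then $M$ and $B$ are polynomials
in $z$, and they satisfy \eqref{dress} with $\alpha=\alpha^0+\nu$. So
we have a rational solution of order $l$.

Suppose that $P$ is a polynomial in $z^{-1}$. Setting $z=1$, we find
that
\[
 \pa_x-(h+1)\bigl(e+(1+x)e_0\bigr)
\]
is diagonalizable over $\IC(x)$. Its Katz invariant at $x=\infty$ is
then an integer. But conjugation by $x^{\rho^\vee/h}$ gives the
non-nilpotent leading term $(h+1)x^{1/h}(e+e_0)$, so the invariant is
$1+1/h$. This is a contradiction.
\end{proof}

\textbf{Remark 2.}
These solutions have $\beta=k\rho^\vee/(h+1)$. For $\fg=\fsl_2$ and
$l=2$ we get $\beta=1/6$, which gives the value $-8\beta^2=-2/9$ of
the second parameter of $\mathrm{P_{IV}}$, as in the Okamoto family.
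The same construction with $k=0$ and without $\fb$ shows that the
bound $l>h+1$ of Remark 1 is also sharp.

\section{Concluding remarks}
For every $l\ge3$, the rectangular Schur polynomials account for all
rational similarity solutions of the $\pa$NLS hierarchy. Thus the
Okamoto family has no analogue in the higher members of this
hierarchy. Its analogues appear in higher rank, at the orders
$l\le h$.

We have not classified the rational solutions with non-trivial Stokes
matrices that occur for $l\le h$. For $l\ge3$, the proof of
Theorem \ref{thm:main} shows that each of them produces an algebraic
function of the form \eqref{fcrit} with the properties (a) and (b).
Determining these functions would be the first step toward such a
classification.

\begin{thebibliography}{99}
\bibitem{AM} M.~Alameddine and O.~Marchal, A symmetry reduction of the
Painlev\'e IV hierarchy to the Flaschka--Newell Painlev\'e II
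hierarchy, arXiv:2606.24662.

\bibitem{BS} R.~Beals and D.~H.~Sattinger, Integrable systems and
isomonodromy deformations, Physica D \textbf{65} (1993), 17--47.

\bibitem{Bu} R.~Buckingham, Large-degree asymptotics of rational
Painlev\'e-IV functions associated to generalized Hermite polynomials,
arXiv:1706.09005.

\bibitem{DL} K.~Diarra and F.~Loray, Classification of algebraic
solutions of irregular Garnier systems, Compos.\ Math.\ \textbf{156}
(2020), 881--907.

\bibitem{FIK} A.~S.~Fokas, A.~R.~Its and A.~V.~Kitaev, The
isomonodromy approach to matrix models in 2D quantum gravity,
Comm.\ Math.\ Phys.\ \textbf{147} (1992), 395--430.

\bibitem{FG} E.~Frenkel and B.~Gross, A rigid irregular connection on
the projective line, Ann.\ of Math.\ \textbf{170} (2009), 1469--1512.

\bibitem{FS} K.~Fuji and T.~Suzuki, Drinfeld--Sokolov hierarchies of
type $A$ and fourth order Painlev\'e systems, arXiv:0904.3434.

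\bibitem{GGM} D.~G\'omez-Ullate, Y.~Grandati and R.~Milson, Complete
classification of rational solutions of $A_{2n}$-Painlev\'e systems,
arXiv:2010.00076.

\bibitem{GJP} P.~R.~Gordoa, N.~Joshi and A.~Pickering, Second and
fourth Painlev\'e hierarchies and Jimbo--Miwa linear problems,
J.\ Math.\ Phys.\ \textbf{47} (2006), 073504.

\bibitem{Gr} A.~A.~Grigor'ev, Rational solutions of the fourth and
fifth Painlev\'e hierarchies, arXiv:1110.3132.

\bibitem{GLS} V.~I.~Gromak, I.~Laine and S.~Shimomura,
\emph{Painlev\'e Differential Equations in the Complex Plane},
de Gruyter, 2002.

\bibitem{JMU} M.~Jimbo, T.~Miwa and K.~Ueno, Monodromy preserving
deformation of linear ordinary differential equations with rational
coefficients I, Physica D \textbf{2} (1981), 306--352.

\bibitem{KO} K.~Kajiwara and Y.~Ohta, Determinant structure of the
rational solutions for the Painlev\'e IV equation,
arXiv:solv-int/9709011.

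\bibitem{KK} S.~Kakei and T.~Kikuchi, Affine Lie group approach to a
derivative nonlinear Schr\"odinger equation and its similarity
reduction, arXiv:nlin/0403001.

\bibitem{KK2} S.~Kakei and T.~Kikuchi, Solutions of a derivative
nonlinear Schr\"odinger hierarchy and its similarity reduction,
Glasgow Math.\ J.\ \textbf{47A} (2005), 99--107.

\bibitem{Ka} N.~M.~Katz, Nilpotent connections and the monodromy
theorem: applications of a result of Turrittin,
Publ.\ Math.\ IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Ke} K.~S.~Kedlaya, Good formal structures for flat
meromorphic connections, I: surfaces, Duke Math.\ J.\ \textbf{154}
(2010), 343--418.

\bibitem{Ko} B.~Kostant, The principal three-dimensional subgroup and
the Betti numbers of a complex simple Lie group,
Amer.\ J.\ Math.\ \textbf{81} (1959), 973--1032.

\bibitem{Ku} S.~Kumar, \emph{Kac--Moody Groups, their Flag Varieties
and Representation Theory}, Birkh\"auser, 2002.

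\bibitem{LWZ} S.-Q.~Liu, C.-Z.~Wu and Y.~Zhang, Virasoro constraints
for Drinfeld--Sokolov hierarchies and equations of Painlev\'e type,
arXiv:1908.06707.

\bibitem{Mu} Y.~Murata, Rational solutions of the second and the
fourth Painlev\'e equations, Funkcial.\ Ekvac.\ \textbf{28} (1985),
1--32.

\bibitem{NY} M.~Noumi and Y.~Yamada, Symmetries in the fourth
Painlev\'e equation and Okamoto polynomials, arXiv:q-alg/9708018.
\end{thebibliography}

\end{document}
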